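\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{Null geodesics on an ellipsoid as spherical involutes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Poncelet-type theorem of Genin, Khesin and Tabachnikov for null geodesics on an ellipsoid in Minkowski space. In the Euclidean structure that makes the ellipsoid a unit sphere, these geodesics are the involutes of the curve along which the Lorentz metric degenerates. Hence a chain of null geodesics closes up if and only if the spherical length of this curve is commensurable with $\pi$, wherever the chain starts.
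\end{abstract}

\section{Introduction} \label{intro}

Since Jacobi's treatment of the Poncelet Porism, the usual way to prove a closure theorem has been to find a parameter in which the map in question is a shift. In this note we show that, for the closure theorem of Genin, Khesin and Tabachnikov \cite{GKT}, such a parameter is the arc length of a curve on a round sphere.

Let $\langle\,,\rangle$ be the Minkowski metric $dx^2+dy^2-dz^2$, and let $M$ be the ellipsoid
$$
\frac{x^2}{a}+\frac{y^2}{b}+\frac{z^2}{c}=1,\quad a,b,c>0.
$$
The linear map
$$
N(x,y,z)=\left(\frac{x}{a},\frac{y}{b},-\frac{z}{c}\right)
$$
assigns to each point $P\in M$ a Minkowski normal. The equation $\langle NP,NP\rangle=0$ defines an elliptic cone, which meets $M$ in two antipodal smooth closed curves, the Northern and Southern {\it tropics}. Between them lies the {\it belt} $\langle NP,NP\rangle>0$, containing the equator $z=0$.

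In the belt the induced metric is Lorentz, so there are two null directions at each point. Their maximal integral curves are the unparameterized {\it null geodesics}: on a Lorentz surface, the covariant acceleration of a null curve is orthogonal to its velocity, and therefore proportional to it. Theorem 5.1 of \cite{GKT} concerns chains of null geodesics that run from the equator to the Northern tropic and back. It says that if one such chain is closed, then all are, with the same number of steps.

Let us recall the existing approaches.
\begin{enumerate}
\item The proof in \cite{GKT} uses the integrability of pseudo-Euclidean billiards and the invariant area form on the space of time-like geodesics, both from \cite{KT}. An invariant 1-form is obtained after two limits: the geodesics become null, and the boundary of the billiard table tends to the tropics.

\item One can instead separate variables, following Jacobi. This is how Dragovi\'c and Radnovi\'c \cite{DR1,DR2} treat billiards inside $M$, of which null geodesics on $M$ are a limit case; see also \cite{Wus} for closure questions in terms of elliptic periods. The method applies on $M$ directly as well. One then constructs confocal coordinates on the belt, computes the metric in them, deals with their singularity on the equator, and straightens the null geodesics by two elliptic integrals.
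\end{enumerate}

The proof below needs no confocal quadrics, first integrals, limits or coordinates on $M$. In Section \ref{round} we regard $M$ as a round sphere. In Section \ref{null} we write down all null geodesics by one formula, which is checked by differentiating it once. The theorem is read off from their endpoints in Section \ref{closure}. Section \ref{length}, which the proof does not use, gives the closure condition in terms of $a,b,c$.

The ingredients have a history. Making an ellipse round is how the planar limit case is handled in \cite[Section 7]{GKT} and \cite[Theorem 3.3]{DR1}. In Euclidean terms, null curves are curves of constant slope, and it is classical that such curves on a sphere are involutes of a small circle. Curves of constant slope on quadrics were studied by Blaschke \cite{Bl} and Wunderlich \cite{Wun}. We could not consult these two papers, and the description by involutes in Proposition \ref{inv} may well be found there in some form. We claim no priority for that description; our contribution is the resulting proof of the closure theorem.

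\section{Round metric on the ellipsoid} \label{round}

Introduce the Euclidean scalar product
$$
P\cdot Q=\langle NP,Q\rangle=\frac{x_Px_Q}{a}+\frac{y_Py_Q}{b}+\frac{z_Pz_Q}{c}.
$$
The words ``length'' and ``perpendicular'' will always refer to this product. With respect to it, $M$ is the unit sphere.

Let $L$ be the length of the Northern tropic, and let $\Gamma(s)$, $s\in\R/L\Z$, be its arc length parameterization. Set $\nu(s)=N\Gamma(s)$. This vector is null, and its $z$-component is negative. Since $N$ maps the cone over the tropics onto the light cone, every null direction in space is spanned by some $\nu(s)$.

\begin{lemma} \label{frame}
The vector $\nu$ is perpendicular to $\Gamma$ and $\Gamma'$. Moreover, $\langle\nu',\nu'\rangle>0$, and $\Gamma''+\Gamma=-\kappa\nu$ for a positive function $\kappa$.
\end{lemma}

\proof
The equation of the tropic and its derivative read
\begin{equation} \label{perp}
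\Gamma\cdot\nu=\langle\nu,\nu\rangle=0,\qquad \Gamma'\cdot\nu=\langle\nu',\nu\rangle=0.
\end{equation}
The vector $\nu'$ is Minkowski orthogonal to the null vector $\nu$, and it is not proportional to $\nu$ because $N$ is invertible. Hence it is space-like.

As for any unit speed curve on the unit sphere, $\Gamma''+\Gamma$ is perpendicular to $\Gamma$ and $\Gamma'$. So it equals $-\kappa\nu$ for some $\kappa$, and (\ref{perp}) gives
$\kappa\,\nu\cdot\nu=-\Gamma''\cdot\nu=\Gamma'\cdot\nu'=\langle\nu',\nu'\rangle>0$.
\proofend

\section{Describing the null geodesics} \label{null}

Roll a great circle along the Northern tropic without slipping. The point of the circle that touches the tropic at $\Gamma(s)$ traces the {\it involute}
\begin{equation} \label{gamma}
\gamma_s(t)=\Gamma(s+t)\cos t-\Gamma'(s+t)\sin t.
\end{equation}
Denote its arcs $0<t<\pi$ and $-\pi<t<0$ by $\gamma_s^+$ and $\gamma_s^-$.

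\begin{proposition} \label{inv}
The null geodesics are exactly the arcs $\gamma_s^\pm$. The arc $\gamma_s^\pm$ joins the point $\Gamma(s)$ of the Northern tropic to the point $-\Gamma(s\pm\pi)$ of the Southern one, and crosses the equator once, transversally.
\end{proposition}

\proof
The endpoints are given by $t=0,\pm\pi$ in (\ref{gamma}). By Lemma \ref{frame} and (\ref{perp}),
\begin{equation} \label{velocity}
\dot\gamma_s=-(\Gamma''+\Gamma)\sin t=\kappa\nu\sin t,\qquad
\langle N\gamma_s,N\gamma_s\rangle=\langle\nu',\nu'\rangle\sin^2t,
\end{equation}
where $\Gamma,\kappa,\nu$ are evaluated at $s+t$. Thus each arc is a regular null curve in the belt, with $\dot z\neq0$ throughout. It runs from tropic to tropic, so it is a whole null geodesic and meets the equator once.

Conversely, consider a null direction tangent to $M$ at a point $P$ of the belt. It is spanned by some $\nu(\sigma)$, and tangency means that $P\cdot\nu(\sigma)=0$. So $P$ is a unit vector in the plane with orthonormal basis $\Gamma(\sigma),\Gamma'(\sigma)$, that is,
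$$
P=\Gamma(\sigma)\cos t-\Gamma'(\sigma)\sin t=\gamma_{\sigma-t}(t).
$$
Since $P$ is not on a tropic, we can take $0<|t|<\pi$. By (\ref{velocity}), this involute has the given direction at $P$. By uniqueness of integral curves, there are no other null geodesics.
\proofend

A null geodesic is called {\it right} or {\it left} according as it crosses the equator with positive or negative slope. By continuity in $s$, the arcs $\gamma_s^+$ are all of one kind, and so are the arcs $\gamma_s^-$. Both kinds occur, and reversing $\Gamma$ exchanges the two families. We orient $\Gamma$ so that the arcs $\gamma_s^+$ are left and the arcs $\gamma_s^-$ are right.

\section{Closure theorem} \label{closure}

The map $T$ of \cite{GKT} is defined as follows. From a point $P$ of the equator, go along the right null geodesic to the Northern tropic, and come back along the left null geodesic with the same Northern endpoint. The point of return to the equator is $T(P)$.

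\begin{theorem}[Genin, Khesin, Tabachnikov] \label{main}
Let $k$ be a positive integer. If $T^k$ fixes one point of the equator, then it fixes all of them.
\end{theorem}

\proof
Let $P(s)$ be the point where $\gamma_s^-$ crosses the equator. Each point of the equator lies on exactly one right geodesic, so it equals $P(s)$ for exactly one $s\in\R/L\Z$.

The left geodesic $\gamma_s^+$ passes through $T(P(s))$ and ends at $-\Gamma(s+\pi)$. Its mirror image in the plane $z=0$ is the right geodesic through $T(P(s))$. The Northern endpoint of the latter is therefore the image of $\Gamma(s+\pi)$ under the half-turn $(x,y,z)\mapsto(-x,-y,z)$. On the Northern tropic, the half-turn is a length preserving involution without fixed points, hence the shift $s\mapsto s-L/2$. Thus
\begin{equation} \label{shift}
T(P(s))=P\left(s+\pi-\frac{L}{2}\right).
\end{equation}
It follows that $T^k$ fixes $P(s)$ if and only if $k(\pi-L/2)\in L\Z$, and this condition does not involve $s$.
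\proofend

\begin{remark}
{\rm The first equality in (\ref{velocity}) holds for every unit speed spherical curve. So the involutes of any closed spherical curve of positive geodesic curvature are tangent to the cone of directions $\Gamma''+\Gamma$, and their successive cusps are $(-1)^j\Gamma(s+j\pi)$, $j\in\Z$. Whether they close up depends only on the length of $\Gamma$. The mechanism behind the theorem thus does not require the light cone to be quadratic.}
\end{remark}

\section{Length of the tropic and the rotation number} \label{length}

Problem 5.2 of \cite{GKT}, repeated as Problem 7 in \cite{Ta}, asks for which $a,b,c$ the chains close up after $k$ steps and $r$ turns. The last remark of \cite{DR2} proposes to obtain such conditions as limits of those for billiards inside $M$. Formula (\ref{shift}) leads to an answer directly, although a transcendental one rather than a determinant in the style of Cayley. By the number of turns we mean the winding number of the closed chain about the $z$-axis. East is the counterclockwise direction in the $(x,y)$-plane, and a positive slope points North-East.

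\begin{proposition} \label{cond}
The chains close up after $k$ iterations of $T$, having made $r$ turns, if and only if $L=2\pi k/(k+2r)$. Furthermore,
\begin{equation} \label{L}
L=\int_0^{2\pi}\sqrt{\frac{a\sin^2\tau+b\cos^2\tau}{c+a\sin^2\tau+b\cos^2\tau}}\;d\tau.
\end{equation}
\end{proposition}

\proof
First we check that our orientation of $\Gamma$ is the counterclockwise one. Orient $\Gamma$ counterclockwise, and let $\Gamma(\sigma)$ be its point with $y=0$, $x>0$. Then $\Gamma'(\sigma)=(0,\sqrt b,0)$. So $\gamma^+_{\sigma-\pi/2}$ crosses the equator at $(0,-\sqrt b,0)$ in the direction $\nu(\sigma)$, which points South-East there. This arc is left, as required.

Let $\varphi(s)$, $s\in\R$, be a continuous polar angle of the projection of $\Gamma(s)$ to the $(x,y)$-plane. It increases strictly, and $\varphi(s+L/2)=\varphi(s)+\pi$. Set $\delta=\pi-L/2$. By the proof of Theorem \ref{main}, the part of a chain between consecutive Northern vertices $\Gamma(s)$ and $\Gamma(s+\delta)$ has the same projection as $\gamma_s^+$.

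By (\ref{velocity}), the map $(\sigma,t)\mapsto\Gamma(\sigma)\cos t-\Gamma'(\sigma)\sin t$ sends $\R^2$ to the closed belt, which misses the $z$-axis. Hence $\gamma_s^+$ is homotopic there, with fixed ends, to the arc $\Gamma([s,s+\pi])$ followed by half of a great circle. This half-circle starts in the direction $-\Gamma'$, so it changes the polar angle by $-\pi$. The total change along $\gamma_s^+$ is
$$
\varphi(s+\pi)-\varphi(s)-\pi=\varphi(s+\delta)-\varphi(s).
$$
Summing over $k$ steps, we see that the chain closes up with $r$ turns exactly when $k\delta=rL$. This is the first claim.

To find $L$, put $p=a/(a+c)$ and $q=b/(b+c)$. In the orthonormal coordinates $(x/\sqrt a,y/\sqrt b,z/\sqrt c)$, the Northern tropic is the curve
$$
\left(\sqrt p\cos\tau,\ \sqrt q\sin\tau,\ \sqrt{1-p\cos^2\tau-q\sin^2\tau}\right).
$$
Its squared speed is
$$
\frac{p\sin^2\tau+q\cos^2\tau-pq}{1-p\cos^2\tau-q\sin^2\tau}
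=\frac{a\sin^2\tau+b\cos^2\tau}{c+a\sin^2\tau+b\cos^2\tau},
$$
which gives (\ref{L}).
\proofend

In particular, the rotation number of $T$ is $\pi/L-1/2$. For $a=b$ one has $L=2\pi\sqrt{a/(a+c)}$, and the closure condition becomes $c/a=4r(k+r)/k^2$.

\begin{remark}
{\rm Up to a constant factor, the integrand in (\ref{L}) is given by the same expression as the invariant 1-form found in \cite[Section 4]{GKT} by a limiting procedure. Here it appears as the length element of the tropic.}
\end{remark}

\end{document}
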